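\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}

\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb R}
\newcommand\dS{\mathbb S}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\cZ{\mathcal Z}
\newcommand\dd{\mathrm d}
\newcommand\ee{\mathrm e}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fs{\mathfrak s}
\DeclareMathOperator\hull{hull}

\title[The Gumbel limit for the high-dimensional Poisson polytope]{A short proof of the Gumbel limit for the support function of the high-dimensional Poisson polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

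\begin{document}

\begin{abstract}
Consider the convex hull of a homogeneous Poisson point process in the unit ball of~$\RR^d$, and the infimum of its support function over the directions of a subspace of fixed dimension. Calka and Dadoun showed that this infimum has Gumbel fluctuations as $d\to\infty$, by extending and applying Janson's theorem on random coverings. We give a short proof that needs no covering theorem and no Poisson approximation. We write down the exact density of the infimum and show that its distribution function asymptotically solves a linear differential equation. The subcritical, critical and supercritical regimes are treated at once, under a weaker assumption on the intensity. We also correct two constants in the centering sequence.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a random polytope in high dimension depends sharply on how the number of points grows with the dimension. Phase transitions are known for the volume~\cite{BKT} and for the heights of the facets~\cite{BO}. In fixed dimension, the worst error made when a convex body is approximated by a random polytope has Gumbel fluctuations in several models, see~\cite{BHB,Son}. Calka and Dadoun~\cite{CD} obtained a limit theorem of this kind in which the dimension tends to infinity, and our aim is to prove it by elementary means.

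Let $K^d_\la$ be the convex hull of a Poisson point process with constant intensity $\la:=\la(d)$ in the unit ball of~$\RR^d$. We write $\ka_d$ for the volume of that ball and $n:=\la\ka_d$ for the mean number of points. Given a fixed integer $m\ge2$, we put $k:=m-1$ and study
\[
H:=h^{(d,m)}_\la:=\inf_{u\in\dS^{d-1}\cap\RR^m}\ \sup_{x\in K^d_\la}\langle u,x\rangle .
\]
Our only assumption on the intensity is
\begin{equation}\label{eq:A}
n\to\infty\qquad\text{and}\qquad\log n\ll d^{3/2}.\tag{A}
\end{equation}
It holds in each of the three regimes of~\cite[Theorem~3]{CD}, which are $\log d\ll\log n\ll d$, $\log n\sim xd$ with $x\in(0,\infty)$, and $d\ll\log n\ll d^{3/2-\gamma}$ with $\gamma\in(0,\frac12)$. The normalizing sequences are
\begin{equation}\label{eq:ab}
\fa:=k\fs\log\frac{A_m\,n}{\fs}-k\fs^2-k\log\fs-\log B_m,\qquad \fb:=kd\,\fs,
\qquad\text{where}\quad\fs:=\log\sqrt{d\,(n^{2/d}-1)},
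\end{equation}
and the constants are
\begin{equation}\label{eq:constants}
A_m:=\frac1{k\sqrt{2\pi}},\qquad B_m:=k^k\,C_m,\qquad C_m:=\frac2{k!}\Bigl(\frac\pi2\Bigr)^{k/2}.
\end{equation}

\begin{theorem}[Gumbel limit]\label{thm:main}
Under Assumption~\eqref{eq:A}, we have $\PP(H>0)\to1$ and, for every $\tau\in\RR$,
\[
\PP\left(H>0,\ \ \fa-\fb\log\frac1{\sqrt{1-H^2}}\le\tau\right)\xrightarrow[d\to\infty]{}\ee^{-\ee^{-\tau}}.
\]
\end{theorem}

This is~\cite[Theorem~3]{CD} on a larger range of intensities. The sequences~\eqref{eq:ab} are those of~\cite{CD}, except that the values of $A_m$ and $B_m$ printed in the arXiv version have to be replaced by~\eqref{eq:constants}. The remark at the end of the paper locates the two slips behind this difference. The first-order behavior of~$H$, given in~\cite[Corollary~4]{CD}, follows in a form common to all regimes.

\begin{corollary}[First-order asymptotics]\label{cor:regimes}
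Under Assumption~\eqref{eq:A}, $H^2/(1-H^2)\sim n^{2/d}-1$ in probability.
\end{corollary}

In~\cite{CD}, the event $\{H\ge r\}$ is read as the covering of~$\dS^k$ by random patches. The radii of the patches are shown to approach a Rayleigh law at a controlled Wasserstein rate, Janson's covering theorem~\cite{Janson} is extended to radii with a varying law, and its hypotheses are verified regime by regime. The probabilistic core is thus Janson's theorem. For Euclidean space, that theorem (see also Hall~\cite{Hall}) has a more recent proof by Penrose and Yang~\cite{PY}, which also gives a rate. It combines a percolation argument, a Poisson approximation and, as its hardest step, a second moment bound on pairs of nearby holes.

We bypass all of these steps by letting the level~$r$ vary. When positive, $H$ is the distance from the origin to the nearest facet of the projection of~$K^d_\la$ onto~$\RR^m$. This facet is unique, so a first moment computation gives the exact density of~$H$. It has the form $g(r)Q(r)$. Here $g$ is explicit, and $Q(r)$ is essentially the probability that $H\ge r$ after one cap has been emptied and a facet has been planted on its base. A union bound shows that this modification rarely affects the event $\{H\ge r\}$. The tail $F(r):=\PP(H>r)$ therefore satisfies $F'\approx-gF$, and it only remains to integrate. Apart from basic properties of Poisson processes and Stirling's formula, we use just two classical identities, those of Mecke and of Blaschke and Petkantschin.

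Several ingredients come from earlier work. The projection, the patches and their scale~$a$ are taken from~\cite{CD}. Integrating over facets, and exploiting the fact that the slices of a beta density are scaled copies of each other, is standard for beta polytopes~\cite{KTZ,BO}. Local extrema are counted with the Mecke formula in~\cite{BW,Bob,PY}, and the sign changes in Lemma~\ref{lem:simplex} are Wendel's device~\cite{Wendel}. Coupling a process with its Palm version is a familiar route to Poisson limits, see for instance~\cite{Otto}. Our contribution is to feed such a coupling into the differential equation for~$F$, which makes it unnecessary to count holes or pairs of holes.

Section~\ref{sec:prelim} gathers the computations. Section~\ref{sec:proof} contains the probabilistic argument and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:regimes}.

\medskip\noindent\textbf{Notation.}
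Limits are taken as $d\to\infty$, and we assume $d\ge2m$. We write $f\ll g$ for $f=o(g)$ and $f\lesssim g$ for $f=O(g)$. The surface measure on $\dS^k\subset\RR^m$ is denoted by~$\dd u$ and has total mass~$m\ka_m$. We fix a pole $u_0\in\dS^k$ and identify $u_0^\perp$ with~$\RR^k$. For $z=(z_1,\dots,z_m)$, we let $\Delta(z)$ be the $k$-dimensional volume of $\hull(z_1,\dots,z_m)$. Finally, $\cZ$ is the set of $z\in(\RR^k)^m$ for which this simplex contains the origin in its interior.

\section{Preliminaries}\label{sec:prelim}

\subsection{The projected process}
Projecting the Poisson points onto~$\RR^m$ gives a Poisson point process~$\eta$ with intensity function
\[
f(x):=\la\ka_{d-m}\,(1-\|x\|^2)_+^{\frac{d-m}2},\qquad x\in\RR^m.
\]
We have $H=H(\eta)$, where $H(\xi):=\inf_{u\in\dS^k}\sup_{x\in\xi}\langle u,x\rangle$ for finite $\xi\subset\RR^m$. If $\eta$ meets each of the $2^m$ open orthants, then $H>0$. Hence
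\begin{equation}\label{eq:origin}
\PP(H\le0)\le2^m\ee^{-n/2^m}\to0.
\end{equation}

We shall use three decreasing functions of $r\in(0,1)$, whose argument is often omitted:
\[
a(r):=\frac{\sqrt{1-r^2}}{r\sqrt d},\qquad
N(r):=\frac{\la\ka_{d-1}}{\sqrt d}(1-r^2)^{\frac d2},\qquad
L(r):=\la\ka_{d-1}\int_r^1(1-t^2)^{\frac{d-1}2}\,\dd t.
\]
The last one is the mean number of points of~$\eta$ in a half-space $\{\langle u,\cdot\rangle>r\}$, and $|L'|=N/(ra)$.

If $\|x\|^2=r^2(1+a^2\rho^2)$, then $1-\|x\|^2=(1-r^2)(1-\rho^2/d)$. For such~$x$ we thus have the scaling identity
\begin{equation}\label{eq:scaling}
f(x)=\frac{N}{(ra)^m}\,\varphi_d(\rho),\qquad\text{where}\quad
\varphi_d(\rho):=\frac{\ka_{d-m}}{\ka_{d-1}\,d^{k/2}}\Bigl(1-\frac{\rho^2}d\Bigr)_+^{\frac{d-m}2}.
\end{equation}
Stirling's formula gives $\ka_{d-1}/\ka_d=\sqrt{d/2\pi}\,(1+O(1/d))$, so that
\begin{equation}\label{eq:gauss}
\varphi_d(\rho)\to(2\pi)^{-k/2}\ee^{-\rho^2/2}\quad\text{locally uniformly},
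\qquad\text{and}\qquad\varphi_d(\rho)\lesssim\ee^{-\rho^2/4}\quad\text{uniformly in }\rho.
\end{equation}

\begin{lemma}[A Gaussian simplex]\label{lem:simplex}
We have $\displaystyle\ka_m\int_\cZ\Delta(z)\prod_{i=1}^m\varphi_d(\|z_i\|)\,\dd z\to C_m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gauss}, the integral tends to $\EE[\Delta(Z)\mathbf 1_{\{Z\in\cZ\}}]$, where $Z_1,\dots,Z_m$ are independent standard Gaussian vectors in~$\RR^k$. When $Z\in\cZ$, splitting the simplex at the origin gives
\[
k!\,\Delta(Z)=\sum_{i=1}^m\bigl|\det(Z_j)_{j\ne i}\bigr|.
\]
The right-hand side is unchanged if some of the $Z_i$ are replaced by~$-Z_i$. Almost surely, the $Z_i$ satisfy a single linear relation up to a scalar, and its coefficients are nonzero. So exactly two of the $2^m$ choices of signs put $(\pm Z_1,\dots,\pm Z_m)$ in~$\cZ$, and
\[
\EE[\Delta(Z)\mathbf 1_{\{Z\in\cZ\}}]=\frac m{2^k\,k!}\,\EE|\det(Z_1,\dots,Z_k)|.
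\]
By Gram--Schmidt, the last absolute value is a product of independent $\chi$ variables with $1,\dots,k$ degrees of freedom. Its mean is $\prod_{j=1}^k\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)=2^{k/2}\Gamma(\frac m2)/\sqrt\pi$. We conclude with $m\ka_m=2\pi^{m/2}/\Gamma(\frac m2)$.
\end{proof}

\subsection{The critical window}
The function that will turn out to be the approximate hazard rate of~$H$, and its primitive, are
\[
g:=C_m\,N^k\,\ee^{-L}\,|L'|\qquad\text{and}\qquad M(r):=\int_0^rg(t)\,\dd t.
\]

\begin{lemma}[The critical window]\label{lem:window}
Assume~\eqref{eq:A} and fix $\tau\in\RR$. For large~$d$, the equation
\[
\fa-\fb\log\frac1{\sqrt{1-r^2}}=\tau
\]
has a unique solution $r_\tau\in(0,1)$. Moreover,
\[
a(r_\tau)\sim\ee^{-\fs}\to0,\qquad N(r_\tau)\,a(r_\tau)\to\infty,\qquad M(r_\tau)\to\ee^{-\tau}.
\]
\end{lemma}

\begin{proof}
We first compare $L$ with~$N$. The substitution $1-t^2=(1-r^2)w$ yields
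\[
\frac LN=\frac d2\int_0^1\frac{w^{\frac{d-1}2}\,\dd w}{\sqrt{a^{-2}+d(1-w)}}.
\]
Using $1-\frac v2\le(1+v)^{-1/2}\le1$ with $v=a^2d(1-w)$, we deduce that
\begin{equation}\label{eq:cap}
\frac LN\ \text{ decreases with }r,\qquad\text{and}\qquad 1-\frac1d-a^2\le\frac L{Na}\le1.
\end{equation}

Since $2\log n\le\ee^{2\fs}\le d\,n^{2/d}$, Assumption~\eqref{eq:A} gives $\fs\to\infty$ and $\fs^2\ll d$. The equation for~$r_\tau$ can be written as
\[
n(1-r^2)^{\frac d2}=\ee^y,\qquad\text{where}\quad
\ee^y:=\sqrt{2\pi}\,k\fs\,\ee^{\fs+\delta}\quad\text{and}\quad
\delta:=\frac{k\log\fs+\log B_m+\tau}{k\fs}.
\]
As $a^{-2}=d\,\bigl((1-r^2)^{-1}-1\bigr)$ and $y\sim\fs$, this is in turn equivalent to
\[
a^{-2}=(d+\ee^{2\fs})\,\ee^{-2y/d}-d
=\ee^{2\fs}\Bigl[1+O\Bigl(\frac\fs d+\fs\,\ee^{-2\fs}\Bigr)\Bigr]
=\ee^{2\fs}\bigl[1+o(1/\fs)\bigr].
\]
The right-hand side is eventually positive, so $r_\tau$ exists and is unique. At $r=r_\tau$ we have $N=k\fs\,\ee^{\fs+\delta}(1+O(1/d))$, hence $Na\sim k\fs\to\infty$. By~\eqref{eq:cap} and because $\fs\delta^2\to0$,
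\begin{equation}\label{eq:L}
L(r_\tau)=k\fs\,\ee^\delta\bigl[1+o(1/\fs)\bigr]=k\fs+k\log\fs+\log B_m+\tau+o(1).
\end{equation}
Recalling that $B_m=k^kC_m$, we get $C_mN(r_\tau)^k\ee^{-L(r_\tau)}\to\ee^{-\tau}$.

Finally, for $t\le r$, the monotonicity of $N$ and of $L/N$ gives $1\le N(t)/N(r)\le L(t)/L(r)$. Taking $v=L(t)-L(r)$ as the variable of integration in~$M(r)$, we obtain
\[
1-\ee^{L(r)-L(0)}\le\frac{M(r)}{C_mN(r)^k\ee^{-L(r)}}\le\int_0^\infty\Bigl(1+\frac v{L(r)}\Bigr)^k\ee^{-v}\,\dd v.
\]
At $r=r_\tau$ both bounds tend to~$1$. Indeed, \eqref{eq:L} shows that $L(r_\tau)\to\infty$, and that $L(0)-L(r_\tau)\ge L(r_T)-L(r_\tau)\to T-\tau$ for every~$T$.
\end{proof}

\section{The infimum of the support function}\label{sec:proof}

\subsection{Reduction to the nearest facet}
We recall the two identities on which the argument rests. For measurable $\psi\ge0$, symmetric in $x=(x_1,\dots,x_m)$, the Mecke formula~\cite[Theorem~4.4]{LP} states that
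\[
\EE\sum_{\{x_1,\dots,x_m\}\subset\eta}\psi(x;\eta)
=\frac1{m!}\int_{(\RR^m)^m}\EE\,\psi\bigl(x;\eta\cup\{x_1,\dots,x_m\}\bigr)\prod_{i=1}^mf(x_i)\,\dd x,
\]
where the sum runs over the $m$-element subsets of~$\eta$. For measurable $\psi\ge0$, the affine Blaschke--Petkantschin formula~\cite[Theorem~7.2.7]{SW} states that
\[
\int_{(\RR^m)^m}\psi(x)\,\dd x
=k!\int_{\dS^k}\int_0^\infty\int_{(u^\perp)^m}\psi(ru+y_1,\dots,ru+y_m)\,\Delta(y)\,\dd y\,\dd r\,\dd u.
\]

Given $r\in(0,1)$, we split $\eta$ into the independent processes $\eta^+:=\{x\in\eta:\langle u_0,x\rangle>r\}$ and $\eta^-:=\eta\setminus\eta^+$. For $z\in\cZ$, we then replace $\eta^+$ by $m$ points on the hyperplane $\{\langle u_0,\cdot\rangle=r\}$:
\[
\eta^{r,z}:=\eta^-\cup\{r(u_0+az_1),\dots,r(u_0+az_m)\}.
\]

\begin{lemma}[Density of the infimum]\label{lem:density}
On $(0,1)$, the law of~$H$ has density $gQ$, where
\[
Q(r):=\frac{\ka_m}{C_m}\int_\cZ\PP\bigl(H(\eta^{r,z})\ge r\bigr)\,\Delta(z)\prod_{i=1}^m\varphi_d(\|z_i\|)\,\dd z.
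\]
\end{lemma}

\begin{proof}
Almost surely, the $m$-element subsets of~$\eta$ span hyperplanes whose distances to the origin are positive and all different. Consider such a subset, write its hyperplane as $\{\langle u,\cdot\rangle=r\}$ with $u\in\dS^k$ and $r>0$, and call the subset \emph{minimal} if
\[
ru\in\hull(x_1,\dots,x_m),\qquad\eta\cap\{\langle u,\cdot\rangle>r\}=\emptyset,\qquad H(\eta)\ge r.
\]
The last two conditions force $H=r$, so there is at most one minimal subset. Conversely, if $H>0$, then $H$ is the radius of the largest ball centered at the origin and contained in $\hull(\eta)$. This ball touches a facet, and the vertices of that facet form a minimal subset.

For a Borel set $I\subset(0,1)$, the probability $\PP(H\in I)$ is therefore the mean number of minimal subsets with $r\in I$. We apply the two formulas above, rotate $u$ to~$u_0$, and substitute $y_i=raz_i$. The half-space is empty with probability~$\ee^{-L}$, independently of~$\eta^-$. With~\eqref{eq:scaling} for $\rho=\|z_i\|$, we find
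\[
\PP(H\in I)=\frac{k!}{m!}\,m\ka_m\int_I\int_\cZ\ee^{-L}\,\PP\bigl(H(\eta^{r,z})\ge r\bigr)\,(ra)^{km+k}\,\Delta(z)\prod_{i=1}^m\frac{N\varphi_d(\|z_i\|)}{(ra)^m}\,\dd z\,\dd r.
\]
Since $km+k-m^2=-1$ and $N/(ra)=|L'|$, the right-hand side equals $\int_Ig(r)Q(r)\,\dd r$.
\end{proof}

\subsection{Planting a facet}
We now show that replacing $\eta$ by~$\eta^{r,z}$ has a negligible effect. The reason is that only a small part of the sphere feels the change, and that both configurations are very likely to reach the level~$r$ throughout this part.

\begin{lemma}[Insensitivity to a planted facet]\label{lem:planting}
Fix $z\in\cZ$, and let $r:=r(d)\in(0,1)$ be such that $a\to0$ and $\La:=Na\to\infty$. Then
\[
\PP\bigl(H(\eta^{r,z})\ge r\bigr)-\PP\bigl(H(\eta)\ge r\bigr)\to0.
\]
\end{lemma}

\begin{proof}
The \emph{patch} of a point $x\in\RR^m$ is the set $\{u\in\dS^k:\langle u,x\rangle\ge r\}$. Thus $H(\xi)\ge r$ if and only if the patches of~$\xi$ cover~$\dS^k$. The patch is empty when $\|x\|<r$. Otherwise we write $\|x\|^2=r^2(1+a^2\rho^2)$ with $\rho\ge0$, and the patch is the closed geodesic ball with center $x/\|x\|$ and radius $\arctan(a\rho)$. By~\eqref{eq:scaling} and polar coordinates, the pairs (center, $\rho$) arising from~$\eta$ form a Poisson point process with intensity measure
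\begin{equation}\label{eq:patches}
\La\,a^{-k}\,\dd u\otimes\rho\,(1+a^2\rho^2)^{\frac m2-1}\varphi_d(\rho)\,\dd\rho.
\end{equation}
Choose $\eps>0$ such that $\hull(z_1,\dots,z_m)$ contains the ball of radius~$6\eps$ around the origin. Let $U\subset\dS^k$ be the set of directions within geodesic distance $2\La a$ of~$u_0$. We make three observations, valid for large~$d$.

\smallskip
(i) \emph{The planted patches cover every $u$ within distance $6\eps a$ of~$u_0$.}
Write $u=u_0\cos\theta+w\sin\theta$, with $w$ a unit vector of~$\RR^k$ and $0\le\theta\le6\eps a\le\frac\pi2$. Some $z_i$ satisfies $\langle w,z_i\rangle\ge6\eps$, and then
\[
\langle u,u_0+az_i\rangle\ge\cos\theta+6\eps a\sin\theta\ge\cos\theta+\theta\sin\theta\ge1.
\]

(ii) \emph{With probability tending to~$1$, the planted patches and those of~$\eta^+$ all lie in~$U$.}
These patches contain~$u_0$, so it suffices that they have $\rho\le\La$. For the planted points, $\rho=\|z_i\|$ is fixed. A patch containing~$u_0$ has its center in a geodesic ball of measure $O((a\rho)^k)$. By~\eqref{eq:patches} and~\eqref{eq:gauss}, the mean number of points of~$\eta^+$ with $\rho>\La$ is therefore
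\[
\lesssim\La\int_\La^\infty\rho^m(1+\rho^2)^{\frac m2}\,\ee^{-\rho^2/4}\,\dd\rho\to0.
\]

(iii) \emph{With probability tending to~$1$, $U$ is covered by patches of~$\eta$ of radius at most~$3\eps a$.}
Cover $U$ by $O(\La^k)$ geodesic balls of radius~$\eps a/2$. By~\eqref{eq:patches} and~\eqref{eq:gauss}, the number of patches with $2\eps\le\rho\le3\eps$ whose center lies in a given one of these balls is Poisson with mean at least~$c\La$, where $c>0$ depends only on $m$ and~$\eps$. Any such patch has its radius in $[\eps a,3\eps a]$, so it contains the ball. The probability that some ball receives none is $O(\La^k\ee^{-c\La})$, which tends to~$0$.

\smallskip
Suppose that the events in (ii) and~(iii) occur. Each $u\in U$ lies in a patch of~$\eta$ of radius at most~$3\eps a$. Either this patch comes from~$\eta^-$, or it contains~$u_0$, in which case $u$ lies in a planted patch by~(i). So $\eta$ and $\eta^{r,z}$ both cover~$U$. Outside~$U$, by~(ii), each of them covers exactly what $\eta^-$ covers. Hence $H(\eta)\ge r$ if and only if $H(\eta^{r,z})\ge r$.
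\end{proof}

\subsection{Integrating the differential equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(r):=\PP(H>r)$ for $r\in[0,1)$. By Lemma~\ref{lem:density}, $F$ is absolutely continuous and $F'=-gQ$ almost everywhere. Since $M'=g$, it follows that
\begin{equation}\label{eq:ode}
F(r)\,\ee^{M(r)}-F(0)=\int_0^r(F-Q)\,g\,\ee^M\,\dd t.
\end{equation}
By Lemma~\ref{lem:simplex}, we have $|F-Q|\le2$ on $(0,1)$ for large~$d$.

Fix $\tau<T$, so that $r_T<r_\tau$, and take any sequence $r(d)\in[r_T,r_\tau]$. As $a$ and $Na$ are decreasing functions, Lemma~\ref{lem:window} shows that $r(d)$ satisfies the hypotheses of Lemma~\ref{lem:planting}. That lemma, dominated convergence based on~\eqref{eq:gauss}, and Lemma~\ref{lem:simplex} give $Q(r(d))-F(r(d))\to0$. The sequence being arbitrary,
\[
\omega_d:=\sup_{[r_T,r_\tau]}|F-Q|\to0.
\]
We now use~\eqref{eq:ode} with $r=r_\tau$ and split the integral at~$r_T$:
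\[
\bigl|F(r_\tau)-F(0)\,\ee^{-M(r_\tau)}\bigr|\le2M(r_T)+\omega_d\,M(r_\tau).
\]
By~\eqref{eq:origin} and Lemma~\ref{lem:window}, this yields
\[
\limsup_{d\to\infty}\,\bigl|F(r_\tau)-\ee^{-\ee^{-\tau}}\bigr|\le2\ee^{-T}.
\]
Letting $T\to\infty$, we get $F(r_\tau)\to\ee^{-\ee^{-\tau}}$. This completes the proof, because the event in the theorem is $\{H\ge r_\tau\}$, which has probability~$F(r_\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
By Theorem~\ref{thm:main}, the limit of $\PP(r_T\le H<r_{-T})$ is close to~$1$ when $T$ is large. Since $a$ is monotone and $a(r_{\pm T})\sim\ee^{-\fs}$, we have $a(H)\sim\ee^{-\fs}$ in probability. Hence $H^2/(1-H^2)=1/(d\,a(H)^2)\sim\ee^{2\fs}/d=n^{2/d}-1$.
\end{proof}

\begin{remark}[The constants $A_m$ and $B_m$]
\upshape
The arXiv version of~\cite{CD} has
\[
\frac{\sqrt2\,\pi^{\frac{m-1}2}}{(m-1)\Gamma(\frac m2)}=m\ka_mA_m
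\qquad\text{and}\qquad
\frac{\pi^{\frac{m+1}2}(m-1)^{m-1}}{2^{\frac{3m-5}2}\,\Gamma(\frac m2)^2}
\]
in place of $A_m$ and~$B_m$. These values shift the variable of Theorem~\ref{thm:main} by $k\fs\log(m\ka_m)+O(1)$, which diverges, so the correction is necessary. The extra factor $m\ka_m$ arises in~\cite[Lemma~4.1]{CD}, where the mean total number of patches is used as their intensity with respect to the unnormalized surface measure. The second difference comes from Janson's constant~$\alpha$. For Rayleigh radii in dimension~$k$ it equals $\pi^{(m-2)/2}\Gamma(\frac m2)/k!$, whereas $\pi^{(m-1)/2}\Gamma(\frac{m+1}2)/k!$ is used in~\cite{CD}. For $m=2$ these two numbers are $1$ and~$\pi/2$. Once both points are amended, the computation of~\cite{CD} gives exactly~\eqref{eq:constants}, which is an independent check of our values.
\end{remark}

\end{document}
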